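# Nonground-State Bose Condensates: Weak Modulation at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

The generation of nonlinear coherent modes by weak modulation of a trap is considered. The two-mode resonant scheme restricts the number of atoms that can be transferred to such a mode. We prove that no restriction remains when the weak field is suitably shaped in space and time. For the Gross–Pitaevskii equation with any repulsive coupling, in up to three dimensions, an arbitrarily weak field takes any finite-energy state arbitrarily close to any other in the energy norm. The field is weak in its spatial mean square at every instant and in the time average of its peak value. The energy needed on the way is given exactly by the lowest barrier between the two states. For axially symmetric modes with a linear counterpart, including vortices of every charge, the field can be made weak at every point and instant. No mode truncation, nonresonance condition, or stability assumption is used.

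## 1 Introduction

The excited stationary solutions of the Gross–Pitaevskii equation, known as nonlinear coherent modes, describe nonground-state condensates. Yukalov, Yukalova, and Bagnato proposed to populate them with a weak resonant field [1,2]. Their two-mode equations, obtained by averaging, require the transition amplitudes due to the field and to the interactions to be small compared with the transition frequency. The second requirement bounds the number of transferable atoms, as shown in Eqs. (27)–(29) of Ref. [2]. The recent review [3] retains both requirements. Other schemes use swept potentials [4], chirped driving [5], optimal control [6], or passage between two internal states [7], and are supported by reduced models and numerical calculations.

Rigorous global controllability with small fields is known for linear Schrödinger equations [8–10]. For the one-dimensional cubic equation there are local results near the ground state [11,12]. Global nonlinear results grew out of the phase-control method of Ref. [13]. They cover the logarithmic equation [14], polynomial equations on tori between states without zeros [15], and all states on the circle, where even exact control is possible [16]; see also [17]. These results need only finitely many field profiles and a short time. However, they rely on strong phase kicks and put no bound on the field amplitude.

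Here we treat the weak-field regime without restricting the interactions. First, we show that every state of a trapped repulsive condensate can be reached, to any accuracy, by an arbitrarily weak field. Second, we find the least energy that such a transfer requires. Third, for axially symmetric modes continued from the linear limit, we obtain transfer by a pointwise weak field. To our knowledge, global controllability of the trapped equation by weak fields has not been established before.

## 2 Modes and Modulating Fields

In oscillator units, the condensate wave function on $\mathbb R^d$, $d\le3$, obeys

$$i\partial_t\psi=\big(H_0+g|\psi|^2+V(x,t)\big)\psi ,\tag{1}$$

$$H_0=K+U_1(x),\qquad K=-\frac12\nabla^2+\frac12\sum_{j=1}^d\nu_j^2x_j^2 ,\qquad \nu_j>0 .$$

The function $U_1\ge0$ is smooth and bounded together with all its derivatives. It may vanish, or describe a barrier or an optical lattice. The modulating field $V$ is real. In three dimensions $g=4\pi Na_s/l_r$, where $N$ is the number of atoms, $a_s$ the scattering length, and $l_r$ the oscillator length.

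We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. The energy space $\Sigma$ has the norm $\|\psi\|_\Sigma^2=(\psi,H_0\psi)$. The states form the sphere $S=\{\psi\in\Sigma:\|\psi\|=1\}$, and their energy is

$$E(\psi)=\|\psi\|_\Sigma^2+\frac g2\|\psi\|_4^4 .$$

A *mode* is a state satisfying $(H_0+g|\varphi|^2)\varphi=\mu\varphi$.

Fix an exponent $p$, with $1\le p<3$ if $d=3$, $1\le p<\infty$ if $d=2$, and $1\le p\le\infty$ if $d=1$. The strength of a field, extended by zero outside its time interval, is measured by

$$\|V\|_*=\max\Big\{\sup_t\|V(t)\|_p,\ \sup_t\int_t^{t+1}\|V(t')\|_\infty\,dt'\Big\}.\tag{2}$$

For $p=2$, the first entry controls every transition amplitude at every instant, since $|(\varphi,V\varphi')|\le\|V\|\,\|\varphi\varphi'\|$. The second bounds the phase imprinted at any point per unit time, and so excludes strong kicks.

**Theorem 1.** *Let $g,c\in\mathbb R$, and let $\Omega$ be a connected component of $\{\psi\in S:E(\psi)<c\}$ that is bounded in $\Sigma$. For any $\psi_0,\psi_1\in\Omega$ and $\varepsilon>0$, there are $T>0$ and a real $V\in C_c^\infty(\mathbb R^d\times(0,T))$ such that the solution of Eq. (1) starting at $\psi_0$ stays in $\Omega$, and*

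$$\|V\|_*\le\varepsilon,\qquad \|\psi(T)-\psi_1\|_\Sigma<\varepsilon .$$

If $g\ge0$, or if $d=1$, every component is bounded. Since $S$ is path connected, the theorem then applies to **every pair of states**, with any $c$ larger than

$$c_*=\inf_{\gamma}\max_s E(\gamma(s)),\tag{3}$$

where $\gamma$ runs over the paths in $S$ from $\psi_0$ to $\psi_1$. This threshold is sharp, because a trajectory ending near $\psi_1$ is completed to such a path by a short arc. For attraction in two or three dimensions, the theorem applies inside any bounded energy well.

In one dimension, the choice $p=\infty$ makes the field pointwise weak. To obtain this in three dimensions, take the cylindrical trap of Ref. [2]: $U_1=0$, $\nu_1=\nu_2=1$, $\nu_3=\nu$. We say that a mode $\varphi$ *has a linear counterpart* if there is a continuous family $(\kappa_s,\varphi_s)\in[0,1]\times S$, $0\le s\le1$, with axially symmetric densities $|\varphi_s|^2$, such that

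$$(H_0+g\kappa_s|\varphi_s|^2)\varphi_s=\mu_s\varphi_s,\qquad \kappa_0=0,\quad\kappa_1=1,\quad\varphi_1=\varphi .\tag{4}$$

**Theorem 2.** *In the cylindrical trap, let $g\in\mathbb R$ and let $\psi_0,\psi_1$ be modes with linear counterparts. For every $\varepsilon>0$ there are $T>0$ and a real $V\in C_c^\infty(\mathbb R^3\times(0,T))$ such that the solution starting at $\psi_0$ exists on $[0,T]$, and*

$$\sup_{x,t}|V(x,t)|\le\varepsilon,\qquad\|\psi(T)-\psi_1\|_\Sigma<\varepsilon .$$

We shall need some standard properties of Eq. (1). The Sobolev space $Y=W^{1,4}$ is an algebra contained in $L^\infty$. Hölder's inequality and the Strichartz estimate for smooth subquadratic potentials [18] give

$$\|Wu\|_\Sigma\le C\|W\|_Y\|u\|_\Sigma,\qquad \|e^{-itH_0}u\|_{L^{8/3}(0,1;Y)}\le C\|u\|_\Sigma .$$

On an interval of length $\tau$, the $L^1_tY$ norm of $|\psi|^2$ is at most $C\tau^{1/4}\|\psi\|^2_{L^{8/3}_tY}$, with the corresponding bound for differences. Duhamel's formula is therefore a contraction in $C_t\Sigma\cap L^{8/3}_tY$ for small $\tau$. The usual consequences are as follows.

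**(A)** For $V\in L^1_tY$ there is a unique solution in this class, which continues as long as it is bounded in $\Sigma$. A solution on $[0,T]$ persists, and varies continuously, under small changes of $(\psi(0),V)$ in $\Sigma\times L^1_tY$. The norm $\|\psi\|$ is conserved. So is $E(\psi)+\int V|\psi|^2$ while $V$ is constant in time.

**(B)** If $\|\psi(t)\|_\Sigma\le M$ and $\|V(t)\|_Y\le M$ on a unit interval, then $\|\psi\|_{L^{8/3}_tY}\le C(M)$ there. This includes the linear case $g=0$.

**(C)** Two solutions with the same field satisfy

$$\frac d{dt}\|\psi-\psi'\|\le C\big(\|\psi\|_\infty^2+\|\psi'\|_\infty^2\big)\|\psi-\psi'\| .$$

Under the bounds of (B), the flow over a fixed time is thus Lipschitz in $L^2$.

It suffices to prove both theorems with $V\in L^1_tY$. Indeed, mollifying and cutting off $V$ increases neither $\|V\|_*$ nor $\sup|V|$, and by (A) it changes the trajectory arbitrarily little.

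## 3 Linear Resonant Dynamics

Let $W(x)$ be a static real potential. Any solution of the linear equation

$$i\partial_t\psi=\big(H+v(x,t)\big)\psi,\qquad H=H_0+W,\tag{5}$$

also solves Eq. (1) with the field

$$V=v+W-g|\psi|^2 ,\tag{6}$$

which can be computed in advance. Such compensation of the mean field is a known device [16,19]. The field (6) is weak only while the mean field stays close to $W$. We therefore have to control Eq. (5) without leaving a prescribed set.

Let $X=\Sigma$ and $W\in Y$, or let $X=D(H_0)$ and $W\in W^{2,2}$. In both cases multiplication by $W$ is bounded on $X$, and it is a norm limit of multiplications by $C_c^\infty$ functions. We give $X$ an equivalent norm, defined by a power of $H+\mathrm{const}$, in which $e^{-itH}$ is isometric. The spectrum of $H$ is discrete. Simultaneous Diophantine approximation of its eigenvalues gives *recurrence times* $t_n\to\infty$ with $e^{-it_nH}\to1$ strongly on $X$.

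A *pulse train* is a field $v$, piecewise constant in time, with values in

$$B_\delta=\{f\in C_c^\infty(\mathbb R^d;\mathbb R):\ \|f\|_1+\|f\|_\infty+\|f\|_Y\le\delta\}.$$

**Lemma 1.** *Let $O$ be a connected open subset of $S\cap X$, in the topology of $X$, that is invariant under $e^{-itH}$. Let $u_0\in O$ and $\delta>0$. Consider the solutions of Eq. (5), driven by pulse trains, that start at $u_0$, stay in $O$, and last at least one time unit. Their end points are dense in $O$.*

The proof adapts the recurrence and Lie-extension arguments of geometric control [20,21]. The use of Weyl operators makes it insensitive to degeneracies of the spectrum.

*Proof.* Let $\mathcal R$ be the closure in $O$ of the set of end points. By continuity, a driven solution that starts in $\mathcal R$ and stays in $O$ ends in $\mathcal R$. By recurrence, $u_0\in\mathcal R$ and $e^{-itH}\mathcal R=\mathcal R$ for all real $t$.

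Let $\mathfrak g$ consist of the bounded operators $A$ on $X$, skew-symmetric for the $L^2$ product, with the following property: if $u\in\mathcal R$, $s\in\mathbb R$, and $e^{s'A}u\in O$ for all $s'$ between $0$ and $s$, then $e^{sA}u\in\mathcal R$. This set is stable under real multiples and under conjugation by $e^{itH}$. It is also stable under strong limits of sequences, since the exponentials then converge uniformly along the arc and $O$ is open.

*Step 1: product formulas.* Suppose that $\|F(h)-1\|\le Ch$ and that $(F(h)-1)/h\to A$ strongly as $h\downarrow0$. Telescoping gives

$$\max_{k\le n}\|F(s/n)^ku-e^{ksA/n}u\|_X\to0\qquad(n\to\infty).$$

For $A_1,A_2\in\mathfrak g$ and $f\in B_\delta$, apply this with $F(h)$ equal to

$$e^{hA_1}e^{hA_2},\qquad e^{\sqrt hA_1}e^{\sqrt hA_2}e^{-\sqrt hA_1}e^{-\sqrt hA_2},\qquad e^{ihH}e^{-ih(H+f)} .$$

The limits $A$ are $A_1+A_2$, $[A_1,A_2]$, and $-if$. For large $n$, the motions generated by the individual factors remain close to the limiting compact arc. If that arc lies in $O$, each factor therefore keeps the state in $\mathcal R$. The opposite signs of $A$ are obtained in the same way.

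Hence $\mathfrak g$ is a real Lie algebra containing $if$ for every real $f\in C_c^\infty$. Taking strong limits, it also contains $i\cos(k\cdot x)$, $i\sin(k\cdot x)$, and $iw$, where $w=U_1+W=H-K$.

*Step 2: oscillator rotations.* Conjugation by $e^{itw}$ preserves $\mathfrak g$, being a norm-convergent series of commutators with $iw$. By Trotter's formula for a bounded perturbation, $(e^{itH/n}e^{-itw/n})^n\to e^{itK}$ strongly on $X$, and the inverses converge too. So conjugation by $e^{itK}$ preserves $\mathfrak g$.

*Step 3: Weyl operators.* For $\zeta=(k,q)\in\mathbb R^{2d}$, let $D(\zeta)=\exp(ik\cdot x+q\cdot\nabla)$. On $X$ these operators are strongly continuous in $\zeta$, with norms of polynomial growth. Let $\Gamma$ be the set of $\zeta$ with $D(\zeta)\in\mathfrak g+i\mathfrak g$. Equivalently, $D(\zeta)-D(-\zeta)$ and $iD(\zeta)+iD(-\zeta)$ lie in $\mathfrak g$, so $\Gamma$ is closed.

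By Step 1, $\Gamma$ contains every $(k,0)$. Step 2 with $t=\pi/(2\nu_j)$ then shows that it contains every $(0,q_je_j)$, where $e_j$ is a coordinate vector. Moreover,

$$[D(\zeta),D(\zeta')]=-2i\sin\Big(\frac{k\cdot q'-q\cdot k'}2\Big)D(\zeta+\zeta').$$

Adding the vectors $(0,q_je_j)$ to $(k,0)$ one at a time, we obtain every $(k,q)$ with $k_jq_j\notin2\pi\mathbb Z$ for all $j$. These points are dense, so $\Gamma=\mathbb R^{2d}$.

For Schwartz functions $u,u'$, the operator $|u'\rangle\langle u|$ is an integral of $D(\zeta)$ against a Schwartz function [22]. Riemann sums, followed by density of Schwartz functions in $X$, give

$$|u'\rangle\langle u|-|u\rangle\langle u'|\in\mathfrak g\qquad(u,u'\in X).\tag{7}$$

*Step 4: openness.* Let $u\in\mathcal R$. A nearby state can be written as $e^{i\alpha}\cos\theta\,u+\sin\theta\,u_\perp$, with $u_\perp$ normalized and orthogonal to $u$. Here $\alpha$, $\theta$, and $\|\sin\theta\,u_\perp\|_X$ are small. This state is obtained from $u$ by a phase rotation followed by a rotation towards $u_\perp$. Both rotations have generators of the form (7), and both arcs stay near $u$ in $X$. Thus $\mathcal R$ is open as well as closed in $O$, and $\mathcal R=O$. ∎

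## 4 Generation of Arbitrary States

We now prove Theorem 1. Travelling between equilibria by damping and time reversal is familiar from wave equations with additive controls [23,24]. Two difficulties are specific to the present problem. Weak cooling gives convergence only in $L^2$, since a few fast atoms may retain a finite energy. In addition, cooling forward and backward in time may lead to different limits.

### 4.1 Admissible trajectories

Fix $\varepsilon$ and $\Omega$. A trajectory is *admissible* if it stays in $\Omega$ and consists of finitely many pieces, each of duration at least one and with $\|V\|_*\le\varepsilon/2$. A unit window overlaps at most two pieces, so the whole field has $\|V\|_*\le\varepsilon$.

We write $\psi\rightsquigarrow\psi'$ if admissible trajectories from $\psi$ end arbitrarily close to $\psi'$ in $\Sigma$. By (A), this relation is transitive. We must show that it holds for all pairs in $\Omega$.

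Let $u,u'\in S$ lie in a fixed bounded subset of $\Sigma$, with $\|u-u'\|\le\eta\le1/2$. Join them by the *segment* $u_s$, obtained by normalizing $(1-s)u+su'$. Convexity of $\|\cdot\|_\Sigma^2$ and the inequality $\|f\|_4\le C\|f\|^{1/4}\|f\|_\Sigma^{3/4}$ give

$$\|u_s-u\|\le2\eta,\qquad E(u_s)\le\max\{E(u),E(u')\}+C\eta^{1/4}.\tag{8}$$

The embedding $\Sigma\subset L^2\cap L^4$ is compact, and on bounded subsets of $\Sigma$ the energy is lower semicontinuous under $L^2$ convergence. Consequently

$$\Omega_b=\{\psi\in\Omega:E(\psi)\le b\},\qquad b<c,$$

is compact in $L^2$. The limit of a sequence remains in the component $\Omega$ because of Eq. (8).

A state $\varphi\in\Omega$ is *steady* if its evolution with $V=0$ has constant density $\rho=|\varphi|^2$ for $t\ge0$. Modes are steady, but we do not need the converse. By (B), the functions $|\varphi|$ and $\rho$ are bounded in $Y$, uniformly over steady states. The evolution is $e^{-itH}\varphi$ with $H=H_0+g\rho$. By recurrence its density equals $\rho$ at negative times too. Hence $\bar\varphi$ is a steady state of the conjugate component.

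### 4.2 Capture

**Lemma 2.** *For each $b<c$ there is $\eta>0$ such that, for every steady $\varphi\in\Omega$ with $E(\varphi)<b$, the relation $\rightsquigarrow$ holds between any two points of*

$$N_\varphi=\{\psi\in\Omega:\ E(\psi)<b,\ \|\psi-\varphi\|<\eta\}.$$

*Proof.* All constants below are independent of $\varphi$ and $\eta$. With $H=H_0+g\rho$, we have the identity

$$E(\psi)=Q(\psi)+\frac g2\big\||\psi|^2-\rho\big\|^2,\qquad Q(\psi)=(\psi,H\psi)-\frac g2\|\rho\|^2 .\tag{9}$$

Let $O$ be the component containing $\varphi$ of the set

$$\Big\{\psi\in S:\ Q(\psi)<\frac{b+c}2,\quad \inf_{t\in\mathbb R}\|\psi-e^{-itH}\varphi\|<3\eta\Big\}.$$

It is open and invariant under $e^{-itH}$. It is uniformly bounded in $\Sigma$, because $\rho$ is uniformly bounded.

For $\psi\in O$, the function $\sigma=|\psi|-|\varphi|$ satisfies $\|\sigma\|<3\eta$ and $\|\nabla\sigma\|\le C$. Interpolation gives, for some $\lambda>0$,

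$$\big\||\psi|^2-\rho\big\|_p\le\|\sigma\|_{2p}\,\big\||\psi|+|\varphi|\big\|_{2p}\le C\eta^\lambda .\tag{10}$$

This is where the restriction on $p$ enters. The estimate also holds for $p=2$, so Eq. (9) gives $O\subset\Omega$ for small $\eta$. The same estimate applies along the segment from $\varphi$ to any point of $N_\varphi$. By Eqs. (8) and (9), that segment has $Q<(b+c)/2$ for small $\eta$. Thus $N_\varphi\subset O$.

Apply Lemma 1 with $X=\Sigma$, $W=g\rho$, and $\delta=\min\{1,\varepsilon/4\}$. It remains to estimate the field (6). Property (B), applied to the linear equation, bounds $\psi$ in $L^{8/3}_tY$ on every unit interval $I$, however long the trajectory is. In particular $V\in L^1_tY$. The Gagliardo–Nirenberg inequality $\|\sigma\|_\infty\le C\|\sigma\|^{1/7}\|\sigma\|_Y^{6/7}$ yields

$$\int_I\big\||\psi|^2-\rho\big\|_\infty dt\le C\eta^{1/7}\int_I\big(1+\|\psi\|_Y\big)^{13/7}dt\le C\eta^{1/7}.\tag{11}$$

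By Eqs. (10) and (11), $\|V\|_*\le\varepsilon/2$ when $\eta$ is small. ∎

### 4.3 Cooling

**Lemma 3.** *For every $\psi\in\Omega$ there are a steady state $\varphi\in\Omega$, with $E(\varphi)\le E(\psi)$, and admissible trajectories from $\psi$ whose end points $\psi_n$ converge to $\varphi$ in $L^2$. The maximal energy along the $n$th trajectory is at most $E(\psi)+o(1)$.*

*Proof.* Let $\mathcal L$ be the set of all $L^2$ limits of end points of admissible trajectories from $\psi$ with this energy bound. Evolution with $V=0$ shows that $\mathcal L$ is nonempty. It lies in $\Omega_{E(\psi)}$, and it is closed in $L^2$ by a diagonal argument. Hence $E$ attains its minimum over $\mathcal L$ at some $\varphi$, with corresponding end points $\psi_n$.

Suppose that $\varphi$ is not steady, and let $\varphi(t)$ be its evolution. Then $F(t)=\int f|\varphi(t)|^2$ is nonconstant for some real $f\in C_c^\infty$. In any field, the continuity equation gives

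$$F'(t)=\int\nabla f\cdot\operatorname{Im}\big(\bar\varphi(t)\nabla\varphi(t)\big),$$

which is continuous in $t$. Multiplying $f$ by a small constant of suitable sign, we arrange that

$$f\in B_{\varepsilon/2},\qquad 2\|f\|_\infty<c-E(\psi),\qquad F'(t_0)>0\ \text{ for some }t_0>0 .$$

Apply $V=f$ during $[t_0,t_0+\tau]$, and $V=0$ during the rest of $[0,t_0+\tau+1]$. For any solution $u$, the energy is constant outside the pulse. During the pulse,

$$E(u(t))-E(u(0))=-\int f\big(|u(t)|^2-|u(t_0)|^2\big).\tag{12}$$

The solutions starting at $\varphi$, and at $\psi_n$ with $n$ large, therefore stay in $\Omega$. For small $\tau$ we have $F'>0$ throughout the pulse, so the solution from $\varphi$ strictly loses energy.

By (C), the solutions from $\psi_n$ converge to this solution in $L^2$, uniformly in time. Their energy changes (12) converge uniformly as well, so the prolonged trajectories still have energy at most $E(\psi)+o(1)$. The final state of the solution from $\varphi$ thus belongs to $\mathcal L$. This contradicts minimality. ∎

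### 4.4 Crossing of critical levels

Call a state *regular* if it has a neighbourhood in $\Omega$ on which $\rightsquigarrow$ holds for all pairs. By transitivity, $\rightsquigarrow$ holds for all pairs in any connected set of regular states. It is therefore enough to prove that every state is regular. We use a form of the deformation argument of critical point theory [25].

Suppose that nonregular states exist, and let $e_*<c$ be the infimum of their energies. Choose $e_*<b_0<b<c$, and take $\eta$ from Lemma 2. The sets $N_\varphi$ are open, so they consist of regular states.

Define a gradient step by

$$\xi(\psi)=H_0^{-1}\big(H_0+g|\psi|^2-\mu(\psi)\big)\psi,\qquad \Phi_s\psi=\frac{\psi-s\xi(\psi)}{\|\psi-s\xi(\psi)\|},$$

where $\mu(\psi)=\|\psi\|_\Sigma^2+g\|\psi\|_4^4$. The map $\xi:\Omega\to\Sigma$ is continuous and bounded. The derivative of $E(u/\|u\|)$ at $\psi$ in the direction $h$ is $2\operatorname{Re}(\xi,H_0h)$. Taylor's formula then gives, uniformly on $\Omega$ and for small $s\ge0$,

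$$E(\Phi_s\psi)\le E(\psi)-2s\|\xi(\psi)\|_\Sigma^2+C_1s^2,\qquad\|\Phi_s\psi-\psi\|\le C_1s .\tag{13}$$

There is $\gamma>0$ such that every $\psi\in\Omega_{b_0}$ with $\|\xi(\psi)\|_\Sigma^2<\gamma$ lies within $L^2$ distance $\eta/2$ of a mode in $\Omega_{b_0}$. Indeed, a sequence in $\Omega_{b_0}$ with $\xi\to0$ has a subsequence converging weakly in $\Sigma$ and strongly in $L^2\cap L^4$, along which $\mu$ converges. Its limit solves the stationary equation.

Fix a small $s>0$ with $C_1s<\min\{\gamma,\eta/2\}$ and $C_1s^2<b-b_0$. Put

$$b_1=\min\{b_0,\ e_*+s\gamma\}>e_*,\qquad \Omega'=\{\psi\in\Omega:E(\psi)<b_1\}.$$

For $\psi\in\Omega'$, the arc $\Phi_{s'}\psi$, $0\le s'\le s$, stays in $\Omega$ with energy below $b$. Its end point is regular in both possible cases:

- If $\|\xi(\psi)\|_\Sigma^2\ge\gamma$, then $E(\Phi_s\psi)<e_*$ by Eq. (13).
- If $\|\xi(\psi)\|_\Sigma^2<\gamma$, then $\Phi_s\psi\in N_\varphi$ for some mode $\varphi$.

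If $\psi$ is steady, the whole arc lies in $N_\psi$ and is regular.

Now take any $\psi\in\Omega'$. Lemma 3 gives a steady state $\varphi_+\in\Omega'$ and, for large $n$, an admissible trajectory in $\Omega'$ from $\psi$ to $\psi_n\in N_{\varphi_+}$. By Eq. (8), the segment from $\psi_n$ to $\varphi_+$ also lies in $\Omega'$ for large $n$. The same field carries all states $\psi'$ near $\psi$ into $N_{\varphi_+}$, so that $\psi'\rightsquigarrow\varphi_+$.

Equation (1) is invariant under $\psi(t)\mapsto\bar\psi(T-t)$, $V(t)\mapsto V(T-t)$. Apply Lemma 3 to $\bar\psi$ in the conjugate component and reverse time. This gives a steady state $\varphi_-$, joined to $\psi$ by a path in $\Omega'$. Every $\psi''$ near $\psi$ is the exact end point of an admissible trajectory starting in $N_{\varphi_-}$, so that $\varphi_-\rightsquigarrow\psi''$.

We now have a path in $\Omega'$ from $\varphi_+$ to $\varphi_-$. Its image under $\Phi_s$, together with the two arcs $\Phi_{s'}\varphi_\pm$, is a path of regular states with the same ends. Therefore

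$$\psi'\rightsquigarrow\varphi_+\rightsquigarrow\varphi_-\rightsquigarrow\psi''$$

for all $\psi',\psi''$ near $\psi$, and $\psi$ is regular. Thus all states of $\Omega$ with energy below $b_1$ are regular, which contradicts $b_1>e_*$. Theorem 1 is proved. ∎

## 5 Dilute Intermediate Level

To prove Theorem 2, we gradually move the atoms from the initial mode to a wide ring of low density, and from there to the final mode. Following self-consistent, partly populated states resembles the scheme of Ref. [7]. Here, however, only one internal state is used.

Consider a family (4). Since $\Sigma\subset L^6$, that equation shows that $\varphi_s$ is continuous in $D(H_0)\subset W^{2,2}\subset L^\infty$. Set

$$W_s=g\kappa_s|\varphi_s|^2,\qquad H^{(s)}=H_0+W_s,\qquad w_0=\max_s\|W_s\|_\infty .$$

In cylindrical coordinates $(r,\vartheta,z)$, let $\chi_s=a(r,z)e^{i\ell\vartheta}$ be the normalized lowest eigenfunction of $H^{(s)}$ with angular momentum $\ell\ge1$. It is simple in this sector, and we take $a>0$ for $r>0$. Perturbation theory shows that $\chi_s$ is continuous in $s$ as an element of $D(H_0)$. Its eigenvalue $\lambda_s$ satisfies

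$$\big|\lambda_s-(\ell+1+\nu/2)\big|\le w_0 .$$

For large $\ell$ we have $\lambda_s>\mu_s$ for all $s$, so $\chi_s$ is orthogonal to $\varphi_s$.

We claim that, uniformly in $s$ and for large $\ell$,

$$\|\chi_s\|_\infty\le C\ell^{-1/4}.\tag{14}$$

The eigenvalue equation implies

$$-\nabla^2a+\Big(r-\frac\ell r\Big)^2a\le Ma,\qquad M=2+\nu+4w_0 .$$

The function $a$ is continuous, vanishes on the axis and at infinity, and is $C^2$ for $r>0$. At its maximum $(r_*,z_*)$ we have $\nabla^2a\le0$, whence

$$|r_*-\sqrt\ell|\le|r_*-\ell/r_*|\le\sqrt M .$$

For large $\ell$, the function $\tilde a=\sqrt r\,a$ satisfies

$$-(\partial_r^2+\partial_z^2)\tilde a\le\Big(M+\frac1{4r^2}\Big)\tilde a\le(M+1)\tilde a$$

in the unit disc about $(r_*,z_*)$, and $\int\tilde a^2\,dr\,dz=1/(2\pi)$. A nonnegative subsolution of this inequality is bounded at the centre of the disc by $C(M)$ times its $L^2$ norm [26, Theorem 8.17]. Hence $a(r_*,z_*)\le Cr_*^{-1/2}$, which proves Eq. (14).

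The normalized superposition

$$u_s=\sqrt{\kappa_s}\,\varphi_s+\sqrt{1-\kappa_s}\,\chi_s$$

is a continuous path in $D(H_0)$ from $\chi_0$ to $\varphi$. Both of its terms are eigenfunctions of $H^{(s)}$, so

$$\sup_t\big\|\,g|e^{-itH^{(s)}}u_s|^2-W_s\big\|_\infty\le|g|\,\|\chi_s\|_\infty\big(\|\varphi_s\|_\infty+\|\chi_s\|_\infty\big)\le C\ell^{-1/4}.\tag{15}$$

Choose $\ell$ so that the right-hand side is below $\varepsilon/2$ for the families of both $\psi_0$ and $\psi_1$. Let $O_s$ be the component containing $u_s$ of

$$\Big\{u\in S\cap D(H_0):\ \sup_t\big\|\,g|e^{-itH^{(s)}}u|^2-W_s\big\|_\infty<\frac\varepsilon2\Big\}.$$

It is invariant under $e^{-itH^{(s)}}$. It is open because this group is uniformly bounded from $D(H_0)$ to $L^\infty$.

Lemma 1, with $X=D(H_0)$ and $\delta=\varepsilon/2$, takes any point of $O_s$ arbitrarily close to any other. The corresponding field (6) lies in $L^1_tY$ and satisfies $|V|\le\varepsilon$ everywhere. Approximate reachability by such fields is transitive by (A), and $u_{s'}\in O_s$ for $s'$ near $s$. By connectedness of $[0,1]$, the states $\varphi$ and $\chi_0$ are approximately reachable from each other.

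Finally, $W_0=0$, so $\chi_0\propto r^\ell e^{i\ell\vartheta}e^{-(r^2+\nu z^2)/2}$ is the same for both families. Passing from $\psi_0$ to $\chi_0$, and from $\chi_0$ to $\psi_1$, proves Theorem 2. ∎

For every $g\ge0$, condition (4) holds for the modes with radial number $n=0$, any azimuthal number $m$, and axial number $j=0$ or $1$. These include the ground state, the dipole mode, and the vortices of every charge. Each minimizes $E$ among the states $a(r,z)e^{im\vartheta}$ with the corresponding parity in $z$, and one may take $a\ge0$ for $z>0$. This minimizer is unique, by strict convexity in the density for $g>0$ (the argument of Ref. [27]) and by simplicity of the lowest eigenvalue for $g=0$. Uniqueness and compactness make it continuous in $g$ in the energy norm. Thus Eq. (4) holds with $\kappa_s=s$.

## 6 Conclusion

The bound on the number of atoms found in Ref. [2] belongs to the monochromatic two-mode scheme and does not limit weak modulation in general. At any repulsive coupling, arbitrarily weak fields connect all finite-energy states to any accuracy, including unstable modes and modes without a linear counterpart. The energy along the way need exceed the barrier (3) only by an arbitrarily small amount. For the ground state, dipole mode, and vortices of a cylindrical trap, a pointwise weak field suffices.

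The fields are shaped in space and time, and we give no bound on their duration. In these two respects the results of Refs. [14–16], obtained with strong fields, are complementary to ours. Pointwise weakness for arbitrary targets in two and three dimensions is not proved here. All statements concern the Gross–Pitaevskii equation, which neglects depletion and atom loss.
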